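\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}
\def\La{\Lambda}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\sE{\mathsf E}
\def\sF{\mathsf F}
\def\one{\mathbf 1}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
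\newcommand{\diag}{\mathrm{diag}}

\title[The LDU-decomposition in arbitrary rank]
{Matrix-valued orthogonal polynomials related to $(G\times G,\mathrm{diag})$: the LDU-decomposition in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koelink, van Pruijssen and Rom\'an factored the matrix weight of the spherical functions on $\SU(2)\times\SU(2)$ as $LTL^t$, with $T$ diagonal and Gegenbauer polynomials in $L$. We extend this to $G\times G$ for every compact simply connected Lie group $G$ and every irreducible representation of the diagonal subgroup. The factor $T$ becomes block diagonal, and we determine exactly which block sizes a polynomial change of basis can produce. In particular, the weight can be diagonalised only if all simple factors that act non-trivially are $\SU(2)$. The orthogonal polynomials times $L$ are expressed in Racah coefficients and generalised Gegenbauer polynomials. For $\SU(n)$ and the symmetric powers of $\C^n$ we give $L$ and $T$ in closed form, with a free parameter, and we show that the Racah coefficients are orthogonal polynomials in $n-1$ variables.
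\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Spherical functions on compact symmetric pairs are one of the few systematic sources of matrix-valued orthogonal polynomials of arbitrary size. The first example, for $(\SU(3),\mathrm U(2))$, is due to Gr\"unbaum, Pacharoni and Tirao \cite{GPT}. Building on work of Koornwinder \cite{Koo}, Koelink, van Pruijssen and Rom\'an \cite{KvPR1}, \cite{KvPR2} gave a detailed treatment of the pair $(\SU(2)\times\SU(2),\diag)$.

We first recall the main theorem of \cite{KvPR2}. For the representation of dimension $k+1$ the weight is $\sqrt{1-x^2}\,W(x)$, where $W$ is a matrix polynomial of size $k+1$. By \cite[Thm.~2.1]{KvPR2} we have $W=LTL^t$, with $L$ lower triangular, $T$ diagonal, and
\begin{equation}\label{eq:rankone}
\begin{split}
L_{mj}&=\frac{m!\,(2j+1)!}{(m+j+1)!\,j!}\,C^{(j+1)}_{m-j}(x),\\
T_{jj}&=\frac{4^j(j!)^4(2j+1)}{((2j+1)!)^2}\,\frac{(k+j+1)!\,(k-j)!}{(k!)^2}\,(1-x^2)^j.
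\end{split}
\end{equation}
This gives $\det W$. It also leads to an expression for each entry of $P_dL$, with $P_d$ the orthogonal polynomials, as a Racah polynomial times a Gegenbauer polynomial \cite[Thm.~6.2]{KvPR2}.

The decomposition \eqref{eq:rankone} has been extended to a Gegenbauer parameter $\nu>0$ by Koelink, de los R\'ios and Rom\'an \cite{KdlRR}, and to the quantum group by Aldenhoven, Koelink and Rom\'an \cite{AKR}. Both extensions are in one variable. Polynomials in several variables have been constructed for $\SU(n)\times\SU(n)$ and $S^k(\C^n)$ in \cite{vP}, \cite{KvPR3}. In \cite{KvPR3} the weight is computed for $k=1$, and for general $k$ the underlying spherical functions are determined up to a triangular matrix. As far as we know, no analogue of \eqref{eq:rankone} has been given for these weights.

In this paper $G$ is any compact, connected, simply connected Lie group, and $V$ is any irreducible representation of the diagonal subgroup of $G\times G$. We do not assume multiplicity freeness. Our results on the weight are:
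\begin{enumerate}[(a)]
\item a block LDU-decomposition with polynomial factors for all $G$ and $V$, see Theorem \ref{thm:LDU}, and the value of $\det W$, see Corollary \ref{cor:det};
\item a converse, stating that no polynomial change of basis produces other block sizes than those in (a), see Theorem \ref{thm:optimal};
\item the classification of the pairs $(G,V)$ for which the weight can be diagonalised, see Corollary \ref{cor:diagonal};
\item closed forms for $L$ and $T$ for $\SU(n)$ and $S^k(\C^n)$, for all $n$, $k$ and $\nu>0$, see Theorem \ref{thm:SUn}.
\end{enumerate}
The case $n=2$ of (d) is the decomposition of \cite{KdlRR}, and $n=2$, $\nu=1$ is \eqref{eq:rankone}. Our results on the polynomials are:
\begin{enumerate}[(i)]
\item an expression for $P_dL$ in Racah coefficients and generalised Gegenbauer polynomials for all $G$ and $V$, see Theorem \ref{thm:PL};
\item the identification of these coefficients, in the situation of (d) with $\nu=1$, as discrete orthogonal polynomials in $n-1$ variables, see Theorem \ref{thm:Racah}.
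\end{enumerate}

The idea behind (a) is to compare two bases of the module of conjugation-equivariant functions $G\to\End(V)$. One consists of spherical functions. The other consists of the generalised characters of Etingof, Frenkel and Kirillov \cite{EFK}. In rank one a closely related decoupling is used by Pacharoni, Tirao and Zurri\'an \cite{PTZ}. The freeness of modules of equivariant functions is due to Richardson \cite{Ric}. Their bases have been related to canonical bases and multi-filtrations by Baumann \cite{Bau} and by Xiao and Zhu \cite{XZ}, who also obtain the corresponding determinant up to a constant. We reprove these facts in the finer form that we need. The blocks are governed by the Casimir algebra studied by Millson and Toledano Laredo \cite{MTL}.

For general $G$ and $V$ the entries of $L$ and $T$ are given by finite sums and a finite recursion, and we have no closed form for them. Theorem \ref{thm:optimal} reduces the block sizes to a problem on constant matrices, which is solved explicitly here only in the cases of Corollaries \ref{cor:diagonal} and \ref{cor:sizes}. We do not treat quantum groups.

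The paper is organised as follows. Section \ref{sec:LDU} introduces the weight and states (a)--(c). Section \ref{sec:characters} deals with generalised characters, and Section \ref{sec:PL} proves the decomposition and (i). The determinant and the converse are in Section \ref{sec:blocks}. Section \ref{sec:SUn} contains (d) and (ii), and the calculation for (d) is in Appendix \ref{app:proof}.

\section{LDU-decomposition of the weight}\label{sec:LDU}

In this section we define the weight and the factors of its decomposition. We then state the main theorems and list some consequences.

\subsection{Notation}
Let $H$ be a maximal torus of $G$, with Weyl group $\cW$, simple roots $\al_1,\dots,\al_r$ and fundamental weights $\om_1,\dots,\om_r$. The unit of $G$ is $\one$. Let $\La$ be the weight lattice, $\La^+$ the set of dominant weights and $\rho=\sum_i\om_i$, and fix an invariant inner product. A weight $\la=\sum_i\la_i\om_i$ gives a character $e^\la$ of $H$, and $\C[\La]$ is the span of these characters. We write $\ka\leq\la$ for the dominance order, and $\ka\preceq\la$ if $\la-\ka\in\La^+$.

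All modules are finite-dimensional and unitary, and inner products are linear in the first variable. The irreducible module $V_\la$ has a highest weight vector $v_\la$ of norm one. For $\al>0$ let $e_\al$ and $f_\al=e_\al^\ast$ belong to a standard $\mathfrak{sl}_2$-triple. Let $x_i$ be the character of $V_{\om_i}$. Then $R=\C[x_1,\dots,x_r]$ is the span of all characters, and it is closed under complex conjugation. For $d\in\La^+$ we put $x^d=\prod_ix_i^{d_i}$.

Let $X$ be a module with weight spaces $X[\eta]$. For a subspace $M\subset X[\eta]$ and $\la\in\La^+$ put
\[
\cF_\la M=\{u\in M\mid e_{\al_i}^{\la_i+1}u=0\text{ for }1\leq i\leq r\}.
\]
The \emph{degree} $\ep(u)\in\La^+$ of $u\neq0$ has as its $i$-th coordinate the largest $m$ with $e_{\al_i}^mu\neq0$. So $u\in\cF_\la M$ means $\ep(u)\preceq\la$. A basis of $M$ is \emph{good} if each $\cF_\la M$ is spanned by the basis vectors it contains. We use two known results.
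\begin{enumerate}[(F1)]
\item For $a\in\cF_\la X[\eta]$ there is a unique $\iota_a\in\Hom_G(V_{\la+\eta},V_\la\otimes X)$ such that the component of $\iota_av_{\la+\eta}$ in $v_\la\otimes X$ is $v_\la\otimes a$. All intertwiners arise in this way, and $\cF_\la X[\eta]=0$ if $\la+\eta\notin\La^+$. See \cite[\S2]{PRV}.
\item Every weight space $X[\eta]$ has a good basis, for instance the dual canonical basis. See \cite{Mat}, \cite{Kas}.
\end{enumerate}

Let $\cE(X)$ be the $R$-module of functions $F\colon G\to X$ whose coordinates are finite sums of matrix coefficients and which satisfy $F(hgh^{-1})=hF(g)$. Such a function is determined by $F|_H\in\C[\La]\otimes X[0]$. The weights occurring in $F|_H$ are called its \emph{exponents}. The pointwise inner product of two elements of $\cE(X)$ lies in $R$.

\subsection{The weight}
Fix an irreducible module $V$, and give $\End(V)$ the inner product $\tr(YZ^\ast)$. For $B\in\End_G(V_\la\otimes V)$ the partial trace $\Phi_B(g)=\tr_{V_\la}\bigl(B(g\otimes1)\bigr)$ lies in $\cE(\End V)$. By Schur's orthogonality relations
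\begin{equation}\label{eq:Schur}
\int_G\tr\bigl(\Phi_B(g)\Phi_{B'}(g)^\ast\bigr)\,dg=\frac{\tr(B{B'}^\ast)}{\dim V_\la},
\end{equation}
and functions belonging to different $\la$ are orthogonal.

Choose a good basis in every weight space of $V$. Let $I$ be the set of pairs $p=(a,b)$ of basis vectors of equal weight, and let $\ep(p)$ be the coordinatewise maximum of $\ep(a)$ and $\ep(b)$. With $m_\eta=\dim V[\eta]$ we have
\[
N:=|I|=\sum_\eta m_\eta^2=\dim\End(V)[0].
\]
For $\la\succeq\ep(p)$ we use (F1) to define $\Phi^p_\la=\Phi_B$ with $B=\iota_a\iota_b^\ast$.

These are the spherical functions of type $V$ on $G\times G$. Indeed, let $a,b$ have weight $\eta$, and write $\iota_a=\sum_iv_i\otimes q_{a,i}$ for an orthonormal basis $(v_i)$ of $V_\la$. Then $\be_a=\sum_iv_i^\ast\otimes q_{a,i}^\ast$ is an intertwiner $V\to V_\la^\ast\otimes V_{\la+\eta}$, and $\Phi^p_\la(g)=\be_a^\ast(g^{-1}\otimes1)\be_b$.

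The minimal spherical functions are $\Phi^p=\Phi^p_{\ep(p)}$, and the weight is their Gram matrix
\begin{equation}\label{eq:defW}
W\in M_N(R),\qquad W_{pp'}=\tr\bigl(\Phi^p\,(\Phi^{p'})^\ast\bigr).
\end{equation}
It is integrated against the Haar measure. For $\SU(2)$ and $x_1=2x$ this measure becomes $\frac2\pi\sqrt{1-x^2}\,dx$.

\subsection{The blocks}
For a module $X$ let $\Om_\al=\Om_{-\al}$ be the restriction of $f_\al e_\al$ to $X[0]$. It is self-adjoint and equals $J_\al(J_\al+1)$, where $J_\al$ is multiplication by $j\in\N$ on the part of spin $j$ for the $\mathfrak{sl}_2$-triple of $\al$. By $\mathfrak{sl}_2$-theory we have on $X[0]$
\begin{equation}\label{eq:sl2}
s_\al=(-1)^{J_\al},\qquad \ker e_\al^{m+1}=\bigoplus_{j\leq m}\ker(J_\al-j),
\end{equation}
where $s_\al\in\cW$ is the reflection. A \emph{Casimir submodule} is a subspace $M\subset X[0]$ invariant under all $\Om_\al$. It is then invariant under $\cW$, and its orthogonal complement $M^\perp$ in $X[0]$ is a Casimir submodule too. The zero weight space of any $G$-submodule is an example. We put $\cE(M)=\{F\in\cE(X)\mid F(H)\subset M\}$.

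For $u\in\cF_\la X[0]$ the \emph{generalised character} $\Psi^u_\la\in\cE(X)$ is $\Psi^u_\la(g)=\tr_{V_\la}(\iota_u\circ g)$. We abbreviate $\Psi^u=\Psi^u_{\ep(u)}$.

\begin{prop}\label{prop:bases}
\begin{enumerate}[\rm(1)]
\item Every Casimir submodule $M$ has a good basis. For each good basis $\cB$ of $M$, the functions $\Psi^u$, $u\in\cB$, form an $R$-basis of $\cE(M)$.
\item The functions $\Phi^p$, $p\in I$, form an $R$-basis of $\cE(\End V)$.
\end{enumerate}
\end{prop}

The two parts are proved in Sections \ref{sec:characters} and \ref{sec:PL}. They allow us to define matrix polynomials $P_d$, $C^M_d$, $d\in\La^+$, and $T^M$ by
\begin{equation}\label{eq:defpols}
\Phi^p_{\ep(p)+d}=\sum_{p'\in I}(P_d)_{pp'}\Phi^{p'},\qquad
\Psi^u_{\ep(u)+d}=\sum_{v\in\cB}(C^M_d)_{uv}\Psi^v,\qquad
T^M_{uv}=\langle\Psi^u,\Psi^v\rangle.
\end{equation}
By \eqref{eq:Schur}, rows of the $P_d$ that belong to different representations of $G\times G$ are orthogonal with respect to $W$. If all $m_\eta\leq1$, this says that $\int_GP_dWP_{d'}^\ast\,dg$ is diagonal and vanishes for $d\neq d'$. For $\SU(n)$ and $S^k(\C^n)$ these are, up to normalisation and transposition, the weight and the polynomials of \cite{KvPR1}, \cite{KvPR2}, \cite{KvPR3}.

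We call the $C^M_d$ \emph{generalised Gegenbauer polynomials}. Rows with different values of $\ep(u)+d$ are orthogonal with respect to $T^M$. For $\SU(2)$ and $M$ the zero weight space of spin $j$, Proposition \ref{prop:det} shows that $T^M$ is a multiple of $(1-x^2)^j$, so $C^M_d$ is a multiple of $C^{(j+1)}_d(x)$. By Lemma \ref{lem:recursion}, $T^M$ and $C^M_d$ depend only on the inner product space $M$, its basis and the operators $\Om_\al|_M$. In particular they do not depend on $V$.

\subsection{The decomposition}
We order $\La^+$ totally in such a way that $(\la,\rho)$ is non-decreasing.

\begin{thm}\label{thm:LDU}
Let $\End(V)[0]=M_1\oplus\dots\oplus M_s$ be an orthogonal decomposition into Casimir submodules, with good bases $\cB_1,\dots,\cB_s$. Then
\[
W=L\,T\,L^\ast,\qquad T=T^{M_1}\oplus\dots\oplus T^{M_s},
\]
where for $p\in I$ and $v\in\cB_j$
\[
L_{pv}=\sum_{u\in\cB_j,\ \ep(u)\preceq\ep(p)}\cR_{\ep(p)}(p,u)\,\bigl(C^{M_j}_{\ep(p)-\ep(u)}\bigr)_{uv},
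\]
with the constants $\cR_\la(p,u)$ given by \eqref{eq:leading} and \eqref{eq:defRacah}. If rows and columns are arranged by increasing degree, then $L=L_1A$. Here $L_1$ is a unipotent lower triangular matrix polynomial, and $A$ is a constant invertible matrix with $A_{pv}=0$ for $\ep(p)\neq\ep(v)$.
\end{thm}

If the degrees $\ep(p)$ are distinct, as for $\SU(n)$ and $S^k(\C^n)$, then $A$ is diagonal and can be absorbed into $T$. The next theorem shows that the blocks cannot be improved, even if triangularity is given up.

\begin{thm}\label{thm:optimal}
For positive integers $n_1,\dots,n_s$ with sum $N$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\End(V)[0]$ is an orthogonal sum of Casimir submodules of dimensions $n_1,\dots,n_s$.
\item $W=LTL^\ast$ with $L\in\mathrm{GL}_N(R)$ and $T$ block diagonal with blocks of sizes $n_1,\dots,n_s$.
\item There is $Y\in M_N(R)$ with $\det Y(\one)\neq0$ such that $YWY^\ast$ is block diagonal with blocks of sizes $n_1,\dots,n_s$.
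\end{enumerate}
\end{thm}

So there is a unique finest list of block sizes, namely the dimensions of the irreducible Casimir constituents of $\End(V)[0]$. After clearing denominators, (3) also covers rational factors $L$ that are regular and invertible at the single point $x(\one)$.

Before turning to the proofs we give three consequences. The first extends \cite[Cor.~2.3]{KvPR2} and is proved in Section \ref{sec:blocks}.

\begin{cor}\label{cor:det}
Let $g_\eta$ be the Gram determinant of the chosen basis of $V[\eta]$. On $H$ we have
\[
\det W=\prod_\eta g_\eta^{2m_\eta}\prod_{\al>0}|1-e^{-\al}|^{2N_\al},\qquad N_\al=\sum_{j\geq1}\sum_\eta m_\eta\,m_{\eta+j\al}.
\]
\end{cor}

\begin{cor}\label{cor:diagonal}
The weight can be written as $LTL^\ast$ with $L\in\mathrm{GL}_N(R)$ and $T$ diagonal if and only if every simple factor of $G$ that acts non-trivially on $V$ is $\SU(2)$.
\end{cor}

\begin{proof}
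If the condition holds, the $\Om_\al$ commute on $\End(V)[0]$, and we apply Theorem \ref{thm:LDU} to an orthogonal basis of joint eigenvectors. Conversely, if $T$ is diagonal, then $\cW$ acts on $\End(V)[0]$ by commuting operators, by Theorem \ref{thm:optimal} and \eqref{eq:sl2}. If a simple factor acts non-trivially on $V$, its Cartan subalgebra embeds in $\End(V)[0]$. Its Weyl group acts faithfully there, so it is abelian and the factor has rank one.
\end{proof}

\begin{cor}\label{cor:sizes}
The finest block sizes are as follows.
\begin{enumerate}[\rm(1)]
\item For $\SU(n)$ and $V=S^k(\C^n)$ they are $\binom{j+n-2}{j}$, $0\leq j\leq k$.
\item For $\SU(n)$ and $V=\bigwedge^k\C^n$, $2k\leq n$, they are $\binom nj-\binom n{j-1}$, $0\leq j\leq k$.
\item For $\SU(3)$ and arbitrary $V$ there is one block of size $\min(a,b)+1$ for each constituent $V_{a\om_1+b\om_2}$ of $\End(V)$, counted with multiplicity.
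\end{enumerate}
\end{cor}

\begin{proof}
In (1) and (2) the constituents of $\End(V)$ have highest weights $(j,0,\dots,0,-j)$, respectively $(1^j,0,\dots,0,(-1)^j)$, for $0\leq j\leq k$, each once. In all three cases the listed numbers are the dimensions of the zero weight spaces of the constituents. These spaces are irreducible under the $\Om_\al$ by \cite[Thms.~1.3, 1.6]{MTL}.
\end{proof}

For example, the adjoint representation of $\SU(3)$ has $N=10$ and blocks of sizes $1,1,1,2,2,3$. For every simple $G$ other than $\SU(2)$ and $\SU(3)$ there is an irreducible module whose zero weight space is reducible under the $\Om_\al$, see \cite[Thm.~1.4]{MTL}. By (F1) it occurs in some $\End(V)$. For such $V$, Theorem \ref{thm:LDU} gives strictly smaller blocks than the decomposition of $\End(V)$ under $G$.

\section{Generalised characters as eigenfunctions of a differential operator}\label{sec:characters}

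The purpose of this section is to compute the generalised characters and to prove Proposition \ref{prop:bases}(1). By the Peter--Weyl theorem and (F1),
\begin{equation}\label{eq:PW}
\cE(X)=\bigoplus_{\la\in\La^+}\{\Psi^u_\la\mid u\in\cF_\la X[0]\},\qquad
\Psi^u_\la|_H=e^\la u+(\text{exponents}<\la).
\end{equation}
The summand for $\la$ consists of the functions whose coordinates are in the span of the matrix coefficients of $V_\la$. So $\Psi^u_\la$ is an eigenfunction of the Casimir operator of $G$. Put $\de=e^\rho\prod_{\al>0}(1-e^{-\al})$, and define $\Delta$ by $\Delta e^\ka=|\ka|^2e^\ka$. The radial part of the Casimir operator, see \cite{EFK}, gives on $H$
\begin{equation}\label{eq:radial}
\Bigl(\Delta-\sum_{\al>0}\frac{|\al|^2\,\Om_\al}{(e^{\al/2}-e^{-\al/2})^2}\Bigr)(\de\Psi^u_\la)=|\la+\rho|^2\,\de\Psi^u_\la.
\end{equation}

\begin{lem}\label{lem:recursion}
Write $\de\Psi^u_\la|_H=\sum_{\ka\leq\la+\rho}b_\ka e^\ka$. The coefficients are determined by $b_{\la+\rho}=u$, by $b_{w\ka}=\det(w)\,wb_\ka$ for $w\in\cW$, and by
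\begin{equation}\label{eq:recursion}
b_\ka=\frac1{|\ka|^2-|\la+\rho|^2}\sum_{\al>0}\sum_{m\geq1}m\,|\al|^2\,\Om_\al b_{\ka+m\al},\qquad\ka\in\La^+,\ \ka<\la+\rho.
\end{equation}
In particular, if $u$ lies in a Casimir submodule $M$, then $\Psi^u_\la\in\cE(M)$.
\end{lem}

\begin{proof}
The first two relations follow from \eqref{eq:PW} and equivariance. For \eqref{eq:recursion} insert $(e^{\al/2}-e^{-\al/2})^{-2}=\sum_{m\geq1}me^{-m\al}$ in \eqref{eq:radial}. For dominant $\ka<\la+\rho$ we have $|\ka|<|\la+\rho|$ and $|\ka+m\al|>|\ka|$. Hence the relations determine all $b_\ka$ by descending induction on $|\ka|$. Since $M$ is invariant under the $\Om_\al$ and under $\cW$, the same induction gives $b_\ka\in M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bases}(1)]
The orthogonal projection on $M$ commutes with all $J_\al$, so by \eqref{eq:sl2}
\begin{equation}\label{eq:split}
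\cF_\la X[0]=\cF_\la M\oplus\cF_\la M^\perp.
\end{equation}
For each $\la$ choose a basis of a complement of $\sum_{\ka\prec\la}\cF_\ka M$ in $\cF_\la M$, and let $n_\la(M)$ be its cardinality. By induction, the vectors chosen for all $\ka\preceq\la$ span $\cF_\la M$. So $\sum_\la n_\la(M)\geq\dim M$, and in case of equality the chosen vectors form a good basis. Conversely, a good basis has exactly $n_\la(M)$ elements of degree $\la$, so its existence forces equality. By (F2) equality holds for $X[0]$. By \eqref{eq:split} we have $n_\la(X[0])=n_\la(M)+n_\la(M^\perp)$, so equality holds for $M$ as well.

Now let $\cB$ be a good basis of $M$. By \eqref{eq:PW}, \eqref{eq:split} and Lemma \ref{lem:recursion}, the functions $\Psi^u_{\ep(u)+d}$, $u\in\cB$, $d\in\La^+$, form a $\C$-basis of $\cE(M)$. In the decomposition \eqref{eq:PW} of a function, every maximal $\ka$ with a non-zero component is an exponent of that function. All exponents of $x^d\Psi^u-\Psi^u_{\ep(u)+d}$ are smaller than $\ep(u)+d$. Hence
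\begin{equation}\label{eq:unitriangular}
x^d\Psi^u\in\Psi^u_{\ep(u)+d}+\mathrm{span}\{\Psi^v_{\ep(v)+d'}\mid\ep(v)+d'<\ep(u)+d\}.
\end{equation}
Only finitely many dominant weights lie below a given one, so this unitriangular system can be inverted. Thus the $x^d\Psi^u$ form a $\C$-basis of $\cE(M)$.
\end{proof}

Inverting \eqref{eq:unitriangular} also gives the following bound.

\begin{cor}\label{cor:degree}
If all exponents of $F\in\cE(M)$ are $\leq\la$, then $F$ is a linear combination of the functions $x^d\Psi^v$ with $\ep(v)+d\leq\la$.
\end{cor}

\section{The polynomials in terms of Gegenbauer polynomials and Racah coefficients}\label{sec:PL}

We now take $X=\End(V)$ and write the spherical functions as generalised characters. For $a,b\in V$ we denote by $ab^\ast$ the operator $v\mapsto\langle v,b\rangle a$.

\begin{lem}\label{lem:leading}
Let $p=(a,b)\in I$ have weight $\eta$, let $\la\succeq\ep(p)$, and put $\la'=\la+\eta$. Then $\Phi^p_\la=\Psi^u_\la$, where $u=u^p_\la\in\cF_\la X[0]$ is given by
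\begin{equation}\label{eq:leading}
u^p_\la=\sum_{m\geq0}\,\sum_{\ga_1,\dots,\ga_m}\ \prod_{i=1}^m\frac{|\ga_i|^2}{|\la'+\rho|^2-|\ka_i+\rho|^2}\ (f_{\ga_m}\cdots f_{\ga_1}a)(f_{\ga_m}\cdots f_{\ga_1}b)^\ast.
\end{equation}
The sum is over the sequences of positive roots for which all $\ka_i=\la'-\ga_1-\dots-\ga_i$ are weights of $V_{\la'}$.
\end{lem}

\begin{proof}
The coordinates of $\Phi^p_\la$ are combinations of matrix coefficients of $V_\la$. By \eqref{eq:PW} it equals $\Psi^u_\la$, where $u$ is the coefficient of $e^\la$. This coefficient is $q_aq_b^\ast$, where $q_a=(v_\la^\ast\otimes1)\iota_a\colon V_{\la'}\to V$. We have $q_av_{\la'}=a$. Moreover $q_a$ commutes with all $f_\al$, because $v_\la^\ast f_\al=0$, and so $q_b^\ast$ commutes with all $e_\al$.

Let $\Pi_\ka$ be the orthogonal projection on $V_{\la'}[\ka]$. The action of the Casimir element on $V_{\la'}$ gives
\[
\bigl(|\la'+\rho|^2-|\ka+\rho|^2\bigr)\Pi_\ka=\sum_{\al>0}|\al|^2f_\al\,\Pi_{\ka+\al}\,e_\al,
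\]
and the scalar on the left is positive for every weight $\ka\neq\la'$ of $V_{\la'}$. The operators $q_a\Pi_\ka q_b^\ast$ satisfy the same recursion, starting with $q_a\Pi_{\la'}q_b^\ast=ab^\ast$. Iterating and summing over $\ka$ gives \eqref{eq:leading}.
\end{proof}

The recursion in this proof is a form of the equation for fusion operators in \cite{ABRR}.

\begin{proof}[Proof of Proposition \ref{prop:bases}(2)]
Put $u^p=u^p_{\ep(p)}$. By \eqref{eq:leading},
\begin{equation}\label{eq:uptriangular}
u^p\in ab^\ast+\bigoplus_{\eta'<\eta}\End(V[\eta']),
\end{equation}
so the $u^p$ form a basis of $X[0]$. Those with $\ep(p)\preceq\la$ lie in $\cF_\la X[0]$. Applying (F1) to $X$ and to $V$ gives
\[
\dim\cF_\la X[0]=\dim\End_G(V_\la\otimes V)=\sum_\eta(\dim\cF_\la V[\eta])^2=\#\{p\in I\mid\ep(p)\preceq\la\}.
\]
Hence $(u^p)$ is a good basis and $\ep(u^p)=\ep(p)$. So $\Phi^p=\Psi^{u^p}$, and part (1) applies.
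\end{proof}

Let $M_j$ and $\cB_j$ be as in Theorem \ref{thm:LDU}. By \eqref{eq:split} the union $\cB$ of the $\cB_j$ is a second good basis of $X[0]$. We define the \emph{Racah coefficients} by
\begin{equation}\label{eq:defRacah}
u^p_\la=\sum_{u\in\cB,\ \ep(u)\preceq\la}\cR_\la(p,u)\,u.
\end{equation}
They describe the recoupling in $\Hom_G(V_\la,V_\la\otimes V\otimes V^\ast)$ from a decomposition of $V_\la\otimes V$ to a decomposition of $V\otimes V^\ast$. We define $L$ by $\Phi^p=\sum_{v\in\cB}L_{pv}\Psi^v$.

\begin{thm}\label{thm:PL}
Let $d\in\La^+$, $p\in I$ and $\la=\ep(p)+d$. For $v\in\cB_j$ we have
\[
(P_dL)_{pv}=\sum_{u\in\cB_j,\ \ep(u)\preceq\la}\cR_\la(p,u)\,\bigl(C^{M_j}_{\la-\ep(u)}\bigr)_{uv}.
\]
\end{thm}

\begin{proof}
The left hand side is the coefficient of $\Psi^v$ in $\Phi^p_\la$. By Lemma \ref{lem:leading} we have $\Phi^p_\la=\sum_u\cR_\la(p,u)\Psi^u_\la$. By \eqref{eq:defpols}, the function $\Psi^u_\la$ with $u\in\cB_i$ involves only the $\Psi^v$ with $v\in\cB_i$, with coefficients $(C^{M_i}_{\la-\ep(u)})_{uv}$.
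\end{proof}

For $\SU(2)$ each $\cB_j$ can be taken to have one element. The sum is then a single product, as in \cite[Thm.~6.2]{KvPR2}.

\begin{proof}[Proof of Theorem \ref{thm:LDU}]
Elements of $\cE(M_i)$ and $\cE(M_j)$, $i\neq j$, are orthogonal at every point of $H$, hence of $G$. So the Gram matrix of the $\Psi^v$ is $T$, and $W=LTL^\ast$. The formula for $L$ is the case $d=0$ of Theorem \ref{thm:PL}.

By Corollary \ref{cor:degree}, a monomial $x^d$ can occur in $L_{pv}$ only if $\ep(v)+d\leq\ep(p)$. This implies $(\ep(v),\rho)\leq(\ep(p),\rho)$, with equality only if $d=0$ and $\ep(v)=\ep(p)$. Both good bases have $n_\la(X[0])$ elements of degree $\la$. So $L$ is block lower triangular with respect to the degree, and its diagonal blocks are square and constant. They are invertible, because $L$ relates two $R$-bases. Let $A$ be their direct sum and put $L_1=LA^{-1}$.
\end{proof}

\section{The determinant and the size of the blocks}\label{sec:blocks}

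Both Corollary \ref{cor:det} and Theorem \ref{thm:optimal} follow from the behaviour of equivariant functions along the walls $e^\al=1$. The first lemma is known, compare \cite{KNV}, \cite{Bal}.

\begin{lem}\label{lem:walls}
For $F\in\cE(X)$ and $\al>0$, the component of $F|_H$ in $\ker(J_\al-j)$ is divisible by $(1-e^{-\al})^j$.
\end{lem}

\begin{proof}
Extend $F$ holomorphically to the complexification of $G$. Let $t\in H$ with $e^\al(t)\neq1$, and put $c=(e^{-\al}(t)-1)^{-1}$. Then $\exp(ce_\al)\,t\exp(-ce_\al)=t\exp(e_\al)$, so
\[
F(t\exp(e_\al))=\sum_{m\geq0}\frac{e_\al^mF(t)}{m!\,(e^{-\al}(t)-1)^m}.
\]
As a function of $t$ the left hand side lies in $\C[\La]\otimes X$. Take the component of spin $j$ and weight $j\al$, and use that $e_\al^j$ is injective on $\ker(J_\al-j)$.
\end{proof}

Recall that $\C[\La]$ is a unique factorisation domain in which the elements $1-e^{-\al}$, $\al>0$, are pairwise coprime.

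\begin{prop}\label{prop:det}
Let $M$ be a Casimir submodule with a good basis $\cB$. Put $N_\al=\tr(J_\al|_M)$ and $\si=\frac12\sum_{\al>0}N_\al\al$. The determinant of the vectors $\Psi^u|_H$, $u\in\cB$, with respect to $\cB$ equals $e^\si\prod_{\al>0}(1-e^{-\al})^{N_\al}$. Consequently
\[
\det T^M=\det\bigl(\langle u,v\rangle\bigr)_{u,v\in\cB}\ \prod_{\al>0}|1-e^{-\al}|^{2N_\al}.
\]
\end{prop}

\begin{proof}
Let $D$ be the determinant and $D_0$ the stated product. Since $M$ is $\cW$-invariant we have $N_{w\al}=N_\al$, so $\si=\sum_iN_{\al_i}\om_i$. Since $\cB$ is good, \eqref{eq:sl2} shows that the $i$-th coordinates of the $\ep(u)$ are the eigenvalues of $J_{\al_i}|_M$, with multiplicities. So $\sum_u\ep(u)=\si$, and by \eqref{eq:PW} $D$ equals $e^\si$ plus terms with smaller exponents.

By Lemma \ref{lem:walls} and coprimality, $D_0$ divides $D$. The reflection $s_{\al_i}$ multiplies both $D$ and $D_0$ by $\det(s_{\al_i}|_M)=(-1)^{N_{\al_i}}$. Hence $D/D_0$ is $\cW$-invariant, has constant term $1$, and has only exponents $\leq0$. The only dominant weight $\leq0$ is $0$, so $D=D_0$.
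\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
Apply Proposition \ref{prop:det} to $M=X[0]$, $X=\End(V)$, with the good basis $(u^p)$. By \eqref{eq:uptriangular} its Gram determinant equals that of the operators $ab^\ast$, which is $\prod_\eta g_\eta^{2m_\eta}$. Finally $\tr J_\al=\sum_{j\geq1}\dim X[j\al]$.
\end{proof}

\begin{lem}\label{lem:bounded}
Let $f\in\C[\La]$ and $m\in\N$. If $f/\de^m$ is bounded on a dense subset of $H$, then $f/\de^m\in\C[\La]$.
\end{lem}

\begin{proof}
Let $m\geq1$. By continuity $|f|\leq c|\de|^m$ on $H$, so $f$ vanishes on each subgroup $\ker e^\al$. This subgroup has character group $\La/\Z\al$. So $f$ lies in the kernel of $\C[\La]\to\C[\La/\Z\al]$, which is the ideal generated by $1-e^{-\al}$. By coprimality $\de$ divides $f$, and we use induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Theorem \ref{thm:LDU} shows that (1) implies (2), and $Y=L^{-1}$ shows that (2) implies (3). Assume (3), and put $X=\End(V)$ and $y=\det Y$. For $t\in H$ let $F(t)\colon\C^N\to X[0]$ be the linear map with columns $\sum_pY_{ip}(t)\Phi^p(t)$, $1\leq i\leq N$. By Proposition \ref{prop:det}, with respect to the basis $(u^p)$,
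\begin{equation}\label{eq:detF}
\det F=y\,e^\si\prod_{\al>0}(1-e^{-\al})^{N_\al}.
\end{equation}

Let $E_j$ be the coordinate projection of $\C^N$ for the $j$-th block. On the dense subset of $H$ where $y\de\neq0$ we put $\pi_j=FE_jF^{-1}$. By (3), columns from different blocks are orthogonal. So the $\pi_j(t)$ are mutually orthogonal self-adjoint projections of ranks $n_j$ with sum $1$. In particular they are bounded. By \eqref{eq:detF} the entries of $y\pi_j$ lie in $\C[\La][\de^{-1}]$, and by Lemma \ref{lem:bounded} they lie in $\C[\La]$. Hence the $\pi_j$ extend continuously to the set $y\neq0$, which contains $\one$, and they keep the properties just listed.

Fix $\al>0$ and put $\zeta=1-e^{-\al}$. By Lemma \ref{lem:walls} we can write $F=\zeta^{J_\al}\tilde F$, where $\tilde F$ has entries in $\C[\La]$. Let $t_0\in H$ satisfy $e^\al(t_0)=1$, $y(t_0)\neq0$, and $e^\be(t_0)\neq1$ for all roots $\be\neq\pm\al$. Since $\det\zeta^{J_\al}=\zeta^{N_\al}$, \eqref{eq:detF} shows that $\tilde F(t_0)$ is invertible. Let $\Pi_k$ be the projection on $\ker(J_\al-k)$. Then
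\[
\Pi_k\,\pi_j\,\Pi_l=\zeta^{k-l}\,\Pi_k\,\tilde FE_j\tilde F^{-1}\,\Pi_l,
\]
so $\Pi_k\pi_j(t_0)\Pi_l=0$ for $k>l$. Taking adjoints gives the same for $k<l$. Thus $\pi_j(t_0)$ commutes with $J_\al$.

We can take $t_0=\exp Z$ with $Z$ generic and arbitrarily small in the hyperplane $\ker\al$ of the Lie algebra of $H$. By continuity $\pi_j(\one)$ commutes with $J_\al$, for every $\al$. The images of the $\pi_j(\one)$ are the Casimir submodules required in (1).
\end{proof}

\section{The case of $\SU(n)$ and symmetric powers}\label{sec:SUn}

Let $G=\SU(n)$, with $H$ the diagonal matrices and $\theta$ the highest root. We realise $V=S^k(\C^n)$ as the polynomials of degree $k$ in $\xi_1,\dots,\xi_n$, on which the matrix unit $E_{ab}$ acts as $\xi_a\partial_b$. The weight spaces are spanned by the monomials $\xi^m$. We label the elements of $I$ by $m$, or by $\tau=(m_2,\dots,m_n)\in\N^{n-1}$, $|\tau|\leq k$. The degree is $\ep(\tau)=\sum_i\tau_i\om_i$. We order $I$ first by $|\tau|$ and then by degree.

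\subsection{The decomposition in closed form}
With $x_0=1$ put
\[
\phi_i(g)=\sum_{j=0}^i(-1)^jx_{i-j}(g)\,g^j,\quad 0\leq i<n,\qquad z(y)=\sum_{i=1}^{n-1}y_i\phi_i.
\]
By the Cayley--Hamilton theorem, $\phi_0=1,\phi_1,\dots,\phi_{n-1}$ is an $R$-basis of the algebra $R[g]$. For $t\in H$, the $a$-th diagonal entry of $\phi_i(t)$ is the $i$-th elementary symmetric function of the $t_b$, $b\neq a$. Following the idea of \cite{KvPR3}, we take symmetric powers and define $\tilde\Phi^\tau\in\cE(\End V)$ by
\[
S^k\bigl(1+z(y)\bigr)=\sum_{|\tau|\leq k}\binom k\tau y^\tau\,\tilde\Phi^\tau,\qquad\binom k\tau=\frac{k!}{(k-|\tau|)!\,\tau!}.
\]
The following lemma is essentially in \cite{KvPR3}.

\begin{lem}\label{lem:Q}
We have $\tilde\Phi^\tau=\sum_\si Q_{\tau\si}\Phi^\si$, where $Q$ is a lower triangular matrix polynomial with non-zero constants on the diagonal.
\end{lem}

\begin{proof}
All exponents of $\tilde\Phi^\tau$ are $\leq\ep(\tau)$. The entry at $\xi^m$ of the coefficient of $e^{\ep(\tau)}$ is the coefficient of $\binom k\tau y^\tau$ in $\prod_a(1+y_1+\dots+y_{a-1})^{m_a}$. These $N$ polynomials are linearly independent. So the determinant of the $\tilde\Phi^\tau|_H$ has a non-zero leading term, and $\det Q\neq0$. By Corollary \ref{cor:degree}, a monomial $x^d$ occurs in $Q_{\tau\si}$ only if $\ep(\si)+d\leq\ep(\tau)$. Pairing with $\theta$ and with $\rho$ shows that $\si$ precedes $\tau$, unless $\si=\tau$ and $d=0$.
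\end{proof}

We identify diagonal matrices with vectors in $\C^n$. For $\nu>0$ let
\[
K_k(z,w)=\sum_{|m|=k}\ \prod_{a=1}^n\frac{(\nu)_{m_a}}{m_a!}(z_a\bar w_a)^{m_a},
\]
and define $W^{(\nu)}$ on $H$ by
\begin{equation}\label{eq:defWnu}
K_k\bigl(1+z(y),1+z(y')\bigr)=\sum_{\tau,\tau'}\binom k\tau\binom k{\tau'}\,y^\tau\,\overline{y'}^{\,\tau'}\,W^{(\nu)}_{\tau\tau'}.
\end{equation}
The entries are symmetric in $t_1,\dots,t_n$, so they lie in $R$. For $\nu=1$ we have $K_k(z,w)=\tr(S^k(z)S^k(w)^\ast)$. Hence $W^{(1)}=QWQ^\ast$ is the weight \eqref{eq:defW} in the basis $\tilde\Phi^\tau$.

Define power series $\tilde y_i\in R[[y_1,\dots,y_{n-1}]]$ by
\begin{equation}\label{eq:ytilde}
z(y)\bigl(1-z(y)\bigr)^{-1}=\sum_{i=0}^{n-1}\tilde y_i\phi_i,
\end{equation}
and put $\tilde y=(\tilde y_1,\dots,\tilde y_{n-1})$. We write $[a^i]f$ for the coefficient of $a^i$ in a power series $f$.

\begin{thm}\label{thm:SUn}
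For all $n\geq2$, $k\in\N$ and $\nu>0$ we have
\[
W^{(\nu)}=L\,(c_0T_0\oplus\dots\oplus c_kT_k)\,L^\ast,\qquad c_j=\frac{(k-j)!\,(n\nu+2j)_{k-j}}{(k!)^2}.
\]
Here $L$ is the unipotent lower triangular matrix polynomial given by
\begin{equation}\label{eq:genL}
\det\bigl(1-z(y)\bigr)^{-\nu}\,\frac{\tilde y^\si}{\si!}=\sum_{|\tau|\geq|\si|}(n\nu+2|\si|)_{|\tau|-|\si|}\,L_{\tau\si}\,\frac{y^\tau}{\tau!},
\end{equation}
and, with $z=z(y)$ and $w=z(y')$, the block $T_j$ is given by
\begin{multline}\label{eq:genT}
\sum_{|\si|=|\si'|=j}(T_j)_{\si\si'}\frac{y^\si\,\overline{y'}^{\,\si'}}{\si!\,\si'!}\\
=\sum_{i=0}^j\frac{(-1)^i\,i!}{(n\nu+2j-i-1)_i}\,[a^ib^is^{j-i}]\,\det\bigl((1-az)(1-bw^\ast)-szw^\ast\bigr)^{-\nu}.
\end{multline}
\end{thm}

The proof is in Appendix \ref{app:proof}. As in \eqref{eq:rankone}, only the constants $c_j$ depend on $k$. For $\nu=1$ the block sizes are the smallest possible by Corollary \ref{cor:sizes}(1).

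\begin{rem}
Let $n=2$ and $x_1=2x$. Then $\phi_1=g^{-1}$, and $\tilde\Phi^m$ is the normalised spherical function for $S^k\subset S^m\otimes S^{k-m}$, so $Q$ is a constant diagonal matrix. We have $\det(1-z)=1-2xy+y^2$ and $\tilde y=y/(1-2xy+y^2)$. So \eqref{eq:genL} is the generating function of the Gegenbauer polynomials. The space $\cH_j$ of Appendix \ref{app:proof} is spanned by $(z_1-z_2)^j$, whose squared norm is $j!\,(2\nu+j-1)_j/(\nu)_j^2$ by the Chu--Vandermonde sum. This gives
\[
L_{mj}=\frac{m!}{j!\,(2\nu+2j)_{m-j}}\,C^{(\nu+j)}_{m-j}(x),\qquad T_j=\frac{4^j\,j!\,(\nu)_j^2}{(2\nu+j-1)_j}\,(1-x^2)^j.
\]
For $\nu=1$ we recover \eqref{eq:rankone}, including the constants. For general $\nu$, multiplication by the scalar $\frac{k!\,(k+\nu)}{(2\nu)_k}(1-x^2)^{\nu-1/2}$ gives the decomposition in \cite[\S2]{KdlRR}.
\end{rem}

\begin{rem}
For $n=3$ the first block that is not scalar is
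\[
T_1=\frac\nu3\begin{pmatrix}9-x_1x_2&6x_2-2x_1^2\\6x_1-2x_2^2&9-x_1x_2\end{pmatrix}.
\]
Its determinant $\frac{\nu^2}3(27-18x_1x_2+4x_1^3+4x_2^3-x_1^2x_2^2)$ vanishes on Steiner's hypocycloid.
\end{rem}

\subsection{Racah polynomials in several variables}
We return to the group case. We have $\End(V)=\bigoplus_{j=0}^kV_{j\theta}$, and we take $M_j=V_{j\theta}[0]$ with a good basis $\cB_j$. Fix $\la\in\La^+$ and put $l_a=\sum_{i=a}^{n-1}(\la_i+1)$ for $1\leq a\leq n$. By Pieri's rule
\[
V_\la\otimes V=\bigoplus_{m\in S}V_{\la+m},\qquad S=\{m\in\N^n\mid|m|=k,\ m_{i+1}\leq\la_i\text{ for }1\leq i<n\}.
\]
On $S$ we use the weight $\prod_{a<b}(l_a+m_a-l_b-m_b)$, which is proportional to $\dim V_{\la+m}$. Let $\cA_j$ be the space of functions on $S$ that are polynomials of degree at most $j$ in the elementary symmetric functions of $l+m$. The first of these is constant on $S$, so there are $n-1$ variables. Let $\cO_j$ be the space of orthogonal polynomials of degree $j$, that is, the orthogonal complement of $\cA_{j-1}$ in $\cA_j$. Finally define $\ga_m>0$ by $\Phi^m_\la(\one)=\ga_m\,\mathrm{id}_V$.

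\begin{thm}\label{thm:Racah}
For $0\leq j\leq k$, the functions $m\mapsto\cR_\la(m,u)/\ga_m$, with $u\in\cB_j$ and $\ep(u)\preceq\la$, form a basis of $\cO_j$.
\end{thm}

For $n=2$ and $m=(k-t,t)$ the variable is $t(\la_1+k+1-t)$ and the weight is $\la_1+k+1-2t$. So $\cO_j$ is spanned by the Racah polynomial with parameters $(0,0,-k-1,-\la_1-1)$, which is the ${}_4F_3$-series in \cite[Thm.~6.2]{KvPR2}.

\begin{proof}
Let $\Pi_m$ be the projection on $V_{\la+m}$. We identify a function $f$ on $S$ with $\sum_mf(m)\Pi_m\in\End_G(V_\la\otimes V)$. The trace form then corresponds to the chosen weight, up to a constant. Put $X_j=\bigoplus_{i\leq j}V_{i\theta}\subset\End(V)$. We first show that
\begin{equation}\label{eq:filtration}
\cA_j=\bigl(\End(V_\la)\otimes X_j\bigr)^G.
\end{equation}

View $V_\la$ as the $\mathfrak{gl}_n$-module of highest weight $(l_a-n+a)_a$. The Capelli element $Z(s)$ is the column determinant of $\bigl(E_{ab}+(n-b-s)\de_{ab}\bigr)$. It is central, and it acts on $V_{\la+m}$ by $\prod_a(l_a+m_a-s)$, see \cite{HU}. With Grassmann variables $\zeta_a$ and $\zeta=\sum_a\zeta_a\xi_a$ we have on $V_\la\otimes V$
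\[
\zeta_1\cdots\zeta_n\,Z(s)=(\Theta_1+\zeta\partial_1)\cdots(\Theta_n+\zeta\partial_n),
\]
where $\Theta_b=\sum_a\zeta_a(E_{ab}+(n-b-s)\de_{ab})$ acts on $V_\la$ only. Move all factors $\zeta$ to the left, using $\Theta_b\zeta=-\zeta\Theta_b$, $\partial_b\zeta=\zeta\partial_b+\zeta_b$ and $\zeta^2=0$. Every remaining term has at most one $\zeta$, and as many derivatives as factors $\zeta$. So $Z(s)$ acts by an element of $\End(V_\la)\otimes\mathrm{span}\{1,\xi_a\partial_b\}$. Products of at most $j$ operators $\xi_a\partial_b$ span a submodule with weights $\leq j\theta$, so they lie in $X_j$. This gives the inclusion $\subset$ in \eqref{eq:filtration}.

Since $X_j\cong\End(S^j(\C^n))$, the dimension of the right hand side of \eqref{eq:filtration} is the number of $\tau\in\N^{n-1}$ with $|\tau|\leq j$ and $\tau_i\leq\la_i$. For such $\tau$ consider
\[
f_\tau(m)=\prod_{i=1}^{n-1}\ \prod_{c=0}^{\tau_i-1}\ \prod_{a=1}^n(l_a+m_a-l_{i+1}-c),\qquad f_\tau\in\cA_j.
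\]
On $S$ we have $l_a\leq l_a+m_a<l_{a-1}$, with $l_0=\infty$. So a factor vanishes precisely if $a=i+1$ and $m_{i+1}=c$. Hence $f_\tau(m)\neq0$ if and only if $m_{i+1}\geq\tau_i$ for all $i$. The $f_\tau$ are therefore linearly independent, and \eqref{eq:filtration} follows.

Thus $\cO_j=(\End(V_\la)\otimes V_{j\theta})^G$. The map $B\mapsto\Phi_B$ sends this space bijectively to the span of the $\Psi^u_\la$ with $u\in\cB_j$, $\ep(u)\preceq\la$. These spans are orthogonal in $L^2$ for different $j$. So the $L^2$-dual basis of $(\Psi^u_\la)_u$ has the form $(\Phi_{h_u})_u$, where the $h_u$ with $u\in\cB_j$ form a basis of $\cO_j$. Comparing traces at $\one$ gives $\Phi^m_\la/\ga_m=\frac{\dim V}{\dim V_{\la+m}}\Phi_{\Pi_m}$. Pairing with $\Phi_{h_u}$ and using \eqref{eq:Schur} we find
\[
\frac{\cR_\la(m,u)}{\ga_m}=\frac{\dim V}{\dim V_\la}\,\overline{h_u(m)}.
\]
Since $\cO_j$ is closed under complex conjugation, the theorem follows.
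\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:SUn}}\label{app:proof}

By \eqref{eq:ytilde}, $\tilde y_i$ equals $y_i$ plus terms of higher order for $i\geq1$. So \eqref{eq:genL} gives $L_{\tau\si}=\de_{\tau\si}$ for $|\tau|=|\si|$, and $L$ is indeed unipotent lower triangular. We obtain the factorisation by decomposing the kernel $K_k$ under an action of $\mathfrak{sl}_2$.

Let $\cP_j$ be the space of homogeneous polynomials of degree $j$ in $z_1,\dots,z_n$. Make the monomials orthogonal, with $\|z^m\|^2=\prod_am_a!/(\nu)_{m_a}$. Then $K_j$ is the reproducing kernel of $\cP_j$. Put
\[
\sE=\sum_a\Bigl(z_a^2\frac\partial{\partial z_a}+\nu z_a\Bigr),\qquad\sF=\sum_a\frac\partial{\partial z_a}.
\]
A check on monomials shows that $\sE^\ast=\sF$, that $[\sF,\sE]=n\nu+2j$ on $\cP_j$, and that
\begin{equation}\label{eq:exp}
(e^{s\sE}f)(z)=\det(1-sz)^{-\nu}f\bigl(z(1-sz)^{-1}\bigr),\qquad(e^{s\sF}f)(z)=f(s+z).
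\end{equation}
By induction on $i$,
\begin{equation}\label{eq:comm}
[\sF,\sE^i]=i\,(n\nu+2j+i-1)\,\sE^{i-1}\quad\text{on }\cP_j.
\end{equation}

Let $\cH_j=\cP_j\cap\ker\sF$, the orthogonal complement of $\sE\cP_{j-1}$ in $\cP_j$. By \eqref{eq:comm}, $\cP_k$ is the orthogonal sum of the spaces $\sE^{k-j}\cH_j$, and $\|\sE^ih\|^2=i!\,(n\nu+2j)_i\|h\|^2$ for $h\in\cH_j$. Hence
\begin{equation}\label{eq:kernel}
K_k(z,w)=\sum_{j=0}^k\sum_h\frac{(\sE^{k-j}h)(z)\,\overline{(\sE^{k-j}h)(w)}}{(k-j)!\,(n\nu+2j)_{k-j}},
\end{equation}
where $h$ runs over an orthonormal basis of $\cH_j$.

Fix a point of $H$ and let $z=z(y)$. For $h\in\cH_j$ write $h(z(y))=\sum_{|\si|=j}h_\si y^\si/\si!$. Since $\sF h=0$, the value of $h$ does not change if a multiple of $\phi_0=1$ is added to its argument. So \eqref{eq:ytilde} and \eqref{eq:exp} give
\[
(e^{\sE}h)(z)=\det(1-z)^{-\nu}\sum_{|\si|=j}h_\si\frac{\tilde y^\si}{\si!}.
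\]
Taking the part of degree $m$ in $y$ and using \eqref{eq:genL} we get
\[
\frac{(\sE^{m-j}h)(z)}{(m-j)!\,(n\nu+2j)_{m-j}}=\sum_{|\tau|=m}\frac{y^\tau}{\tau!}\sum_{|\si|=j}L_{\tau\si}h_\si.
\]
Next, \eqref{eq:exp} and \eqref{eq:comm} give
\begin{align*}
(\sE^{k-j}h)(1+z)&=\sum_{m=j}^k\frac{(\sF^{k-m}\sE^{k-j}h)(z)}{(k-m)!}\\
&=\sum_{m=j}^k\frac{(k-j)!\,(n\nu+2j)_{k-j}}{(k-m)!}\,\frac{(\sE^{m-j}h)(z)}{(m-j)!\,(n\nu+2j)_{m-j}}\\
&=\frac{(k-j)!\,(n\nu+2j)_{k-j}}{k!}\sum_{|\tau|\leq k}\binom k\tau y^\tau\sum_{|\si|=j}L_{\tau\si}h_\si.
\end{align*}
We insert this in \eqref{eq:kernel} and compare with \eqref{eq:defWnu}. This proves the factorisation, with $(T_j)_{\si\si'}=\sum_hh_\si\overline{h_{\si'}}$.

It remains to prove \eqref{eq:genT}. Its left hand side is $\sum_hh(z)\overline{h(w)}$, the reproducing kernel of $\cH_j$. The orthogonal projection of $\cP_j$ on $\cH_j$ is the usual extremal projector
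\[
\Pi=\sum_{i=0}^j\frac{(-1)^i}{i!\,(n\nu+2j-i-1)_i}\,\sE^i\sF^i.
\]
Indeed, $\sF\Pi=0$ by \eqref{eq:comm} and telescoping, while $1-\Pi$ maps into $\sE\cP_{j-1}$. So the kernel is obtained by applying $\Pi$ to $K_j$ in the variable $z$.

We have $\sum_js^jK_j=\prod_a(1-sz_a\bar w_a)^{-\nu}$. Differentiating this product gives $\sF_zK_j=\sE_{\bar w}K_{j-1}$, where the subscript indicates the variable. Therefore, by \eqref{eq:exp},
\[
\sE_z^i\sF_z^iK_j=\sE_z^i\sE_{\bar w}^iK_{j-i}=(i!)^2\,[a^ib^is^{j-i}]\,\det\bigl((1-az)(1-bw^\ast)-szw^\ast\bigr)^{-\nu}.
\]
This gives \eqref{eq:genT}.\qed

\begin{thebibliography}{99}

\bibitem{AKR} N.~Aldenhoven, E.~Koelink, P.~Rom\'an, \emph{Matrix-valued orthogonal polynomials related to the quantum analogue of $(\SU(2)\times\SU(2),\diag)$}, Ramanujan J. \textbf{43} (2017), 243--311.

\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, Ph.~Roche, \emph{Universal solutions of quantum dynamical Yang--Baxter equations}, Lett. Math. Phys. \textbf{44} (1998), 201--214.

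\bibitem{Bal} M.~Balagovi\'c, \emph{Chevalley restriction theorem for vector-valued functions on quantum groups}, arXiv:1004.0371.

\bibitem{Bau} P.~Baumann, \emph{Canonical bases and the conjugating representation of a semisimple group}, Pacific J. Math. \textbf{206} (2002), 25--37.

\bibitem{EFK} P.~Etingof, I.~Frenkel, A.~Kirillov, Jr., \emph{Spherical functions on affine Lie groups}, Duke Math. J. \textbf{80} (1995), 59--90.

\bibitem{GPT} F.A.~Gr\"unbaum, I.~Pacharoni, J.~Tirao, \emph{Matrix valued spherical functions associated to the complex projective plane}, J. Funct. Anal. \textbf{188} (2002), 350--441.

\bibitem{HU} R.~Howe, T.~Umeda, \emph{The Capelli identity, the double commutant theorem, and multiplicity-free actions}, Math. Ann. \textbf{290} (1991), 565--619.

\bibitem{Kas} M.~Kashiwara, \emph{Global crystal bases of quantum groups}, Duke Math. J. \textbf{69} (1993), 455--485.

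\bibitem{KNV} S.~Khoroshkin, M.~Nazarov, E.~Vinberg, \emph{A generalized Harish-Chandra isomorphism}, Adv. Math. \textbf{226} (2011), 1168--1180.

\bibitem{KvPR1} E.~Koelink, M.~van Pruijssen, P.~Rom\'an, \emph{Matrix-valued orthogonal polynomials related to $(\SU(2)\times\SU(2),\diag)$}, Int. Math. Res. Not. (2012), 5673--5730.

\bibitem{KvPR2} E.~Koelink, M.~van Pruijssen, P.~Rom\'an, \emph{Matrix-valued orthogonal polynomials related to $(\SU(2)\times\SU(2),\diag)$, II}, Publ. RIMS \textbf{49} (2013), 271--312, arXiv:1203.0041.

\bibitem{KvPR3} E.~Koelink, M.~van Pruijssen, P.~Rom\'an, \emph{Matrix elements of irreducible representations of $\SU(n+1)\times\SU(n+1)$ and multivariable matrix-valued orthogonal polynomials}, J. Funct. Anal. \textbf{278} (2020), 108411.

\bibitem{KdlRR} E.~Koelink, A.M.~de los R\'ios, P.~Rom\'an, \emph{Matrix-valued Gegenbauer-type polynomials}, Constr. Approx. \textbf{46} (2017), 459--487, arXiv:1403.2938.

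\bibitem{Koo} T.H.~Koornwinder, \emph{Matrix elements of irreducible representations of $\SU(2)\times\SU(2)$ and vector-valued orthogonal polynomials}, SIAM J. Math. Anal. \textbf{16} (1985), 602--613.

\bibitem{Mat} O.~Mathieu, \emph{Good bases for $G$-modules}, Geom. Dedicata \textbf{36} (1990), 51--66.

\bibitem{MTL} J.J.~Millson, V.~Toledano Laredo, \emph{Casimir operators and monodromy representations of generalised braid groups}, Transform. Groups \textbf{10} (2005), 217--254; theorem numbers as in arXiv:math/0305062.

\bibitem{PTZ} I.~Pacharoni, J.~Tirao, I.~Zurri\'an, \emph{Spherical functions associated with the three-dimensional sphere}, Ann. Mat. Pura Appl. \textbf{193} (2014), 1727--1778.

\bibitem{PRV} K.R.~Parthasarathy, R.~Ranga Rao, V.S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem{vP} M.~van Pruijssen, \emph{Multiplicity free induced representations and orthogonal polynomials}, Int. Math. Res. Not. (2018), 2208--2239.

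\bibitem{Ric} R.W.~Richardson, \emph{The conjugating representation of a semisimple group}, Invent. Math. \textbf{54} (1979), 229--245.

\bibitem{XZ} L.~Xiao, X.~Zhu, \emph{On vector-valued twisted conjugate invariant functions on a group}, arXiv:1802.05299.

\end{thebibliography}

\end{document}
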